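\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{accents}
\usepackage{enumitem}
\usepackage[british]{babel}
\usepackage[colorlinks]{hyperref}

\newcommand*{\e}{\mathrm{e}}
\newcommand*{\D}{\mathrm{d}}
\newcommand*{\R}{\mathbb R}
\newcommand*{\id}{\mathbf 1}
\newcommand*{\On}{\mathsf{O}}
\newcommand*{\gl}{\accentset{\lambda}{g}}
\newcommand*{\El}{\accentset{\lambda}{\mathrm{E}}}
\newcommand*{\Al}{\accentset{\lambda}{A}}
\newcommand*{\tok}[1][k]{\xrightarrow[#1\times]{\lambda\to0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rigidity of the Newtonian limit of orthonormal frames}
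\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  Schwartz and von Blanckenburg showed that when Lorentzian metrics
  tend to a Galilei structure, their orthonormal frames converge
  pointwise, provided that at every point the boost velocity converges
  and an uncontrolled spatial rotation is divided out.  We extend their
  theorem to $C^r$ convergence and determine the optimal orders of
  convergence.  Our main result is that both provisos largely disappear
  if the torsion of the frames converges: the boost velocity then needs
  to converge only in an arbitrarily thin world tube, and the rotation
  can be taken constant on spacetime.  For smooth convergence we obtain
  an exact criterion, valid to every post-Newtonian order: the frames
  converge if and only if their torsion converges and they converge
  along a single worldline passing through all instants of time.  For a
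  nowhere integrable clock form, convergence of the torsion alone is
  equivalent to convergence of the frames up to a constant Lorentz
  transformation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Newton--Cartan gravity describes Newton's theory by geometric
structures on spacetime, and so turns the Newtonian limit of General
Relativity into a statement about the convergence of tensor fields
\cite{Kuenzle72,Kuenzle76,Ehlers}.  Writing $\lambda = c^{-2}$, one
asks that a family of Lorentzian metrics satisfy $\lambda\gl \to
-\tau\otimes\tau$ and $\gl^{-1} \to h$ as $\lambda\to0$, where
$(\tau,h)$ is a Galilei structure.  This is also the starting point of
covariant post-Newtonian expansions \cite{HHO,HOO} and of recent work
on the Galilean limits of connections and their curvature
\cite{VBR,VSR}.

Many theories of gravity are written in terms of an orthonormal frame.
In teleparallel gravity the frame contains more information than the
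metric, since it defines the flat connection whose torsion is the field
strength.  In studies of the Newtonian limit the behaviour of the frame
has usually been postulated \cite{HHO,Schwartz23}, and what may be
postulated has been a matter of dispute \cite{Meskhidze,Comment}.  The
strongest convergence theorem we know of is due to Schwartz and von
Blanckenburg \cite[theorem~3.2]{SvB}.  It says that at any point at
which the frame's boost velocity converges, the suitably rescaled frame
converges to a Galilei basis after a $\lambda$-dependent spatial
rotation, and it gives lower bounds for the orders of convergence.

That theorem treats each tangent space separately.  As its authors
point out, it therefore says nothing about the regularity of the limit.
Moreover, the assumption on the boost has to be made at every point,
and the rotation may depend on the point in an arbitrary way.  The
latter matters in teleparallel gravity: a point-dependent rotation
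changes the torsion, so the frame that is shown to converge need not
describe the geometry one started from.

Here we prove three results, of which the first contains the theorem of
\cite{SvB} and the other two remove most of its provisos.
\begin{enumerate}
\item The theorem holds in $C^r$ for every $r$, with improved orders of
  convergence.  The new orders are optimal for all orders of the data
  (theorem~\ref{thm:orders}).
\item Suppose that the metrics converge in $C^{r+1}$ and the torsion of
  the frames converges in $C^r$, where $0 \le r \le \infty$.  If the
  boost velocity converges in $C^r$ in an arbitrarily thin world tube
  passing through all instants of time, then the whole frame converges
  in $C^r$ on all of spacetime, after a rotation that is
  \emph{independent of the point} (theorem~\ref{thm:tube}).
\item In $C^\infty$, and to any order in $\lambda$, the frames converge
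  \emph{if and only if} their torsion converges and they converge along
  one worldline passing through all instants of time.  If
  $\tau\wedge\D\tau$ vanishes nowhere, no worldline is needed, at the
  price of a constant Lorentz transformation
  (theorem~\ref{thm:worldline}).
\end{enumerate}
The assumption on the torsion does not occur in \cite{SvB}.  It is
satisfied whenever the frames converge together with one more
derivative, and we show that it cannot be omitted.  No field equations
are used, and no a priori bound on the boost is assumed away from the
tube or worldline.

For fixed $\lambda$, a metric connection is determined by its torsion.
This does not prove the last two results, because the relevant formula
is singular at $\lambda = 0$: a Galilei connection is determined only by
its torsion together with its Newton--Coriolis form
\cite{Kuenzle72,BM,Schwartz25}.  Indeed there are families of frames
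that diverge although their torsion converges.  Our task is to show
that the missing information propagates in spacelike directions,
uniformly in $\lambda$.  For this we borrow two ideas from elasticity,
namely that the curl of a field of rotations controls its gradient
\cite{NM} and that the symmetrised gradient has a unique continuation
property (see, e.g., \cite{LNP}).  We combine them with Bony's theorem
on flow-invariant sets \cite{Bony}.

Conventions are fixed in section~\ref{subsec:notation}.
Section~\ref{sec:prelim} contains the analytic tools, and
section~\ref{sec:limits} the three theorems with their proofs.  The
examples showing sharpness are collected in
appendix~\ref{sec:examples}.

\subsection{Notation and conventions}
\label{subsec:notation}

Spacetime is a connected smooth manifold $M$ of dimension $n+1 \ge 2$,
and Lorentzian metrics have signature $(-+\dots+)$.  Spatial frame
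indices $a,b,\dots$ run from $1$ to $n$.  They are moved with the
Kronecker delta and are summed over when repeated, whatever their
position.

A \emph{Galilei structure} consists of a nowhere vanishing one-form
$\tau$ and a symmetric positive semidefinite contravariant tensor field
$h$ of rank $n$ with $h(\tau,\cdot) = 0$.  A \emph{Galilei frame}
$(\e_A) = (\e_t,\e_a)$ satisfies $\tau(\e_t) = 1$ and $h =
\e_a\otimes\e_a$; its dual frame is written $(\tau,\e^a)$.  A
\emph{worldline} is a smooth curve $\gamma$, defined on an open
interval, with $\tau(\dot\gamma) > 0$.  A piecewise $C^1$ curve is
\emph{spacelike} if it is tangent to $\ker\tau$.  The
\emph{simultaneity class} of a point is the set of points that can be
joined to it by spacelike curves.  If $\tau$ is a multiple of $\D t$ for
a function $t$ with connected level sets, as in standard Newton--Cartan
gravity, the classes are these level sets.  We do not assume $\ker\tau$
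to be integrable.

The given metrics $\gl$ and orthonormal frames $(\El_A) = (\El_0,\El_a)$
are smooth on $M$ for each $\lambda > 0$.  They need not depend
continuously on $\lambda$.  On derived quantities we suppress the
parameter.  We put $G := -\lambda\gl$ and $H := \gl^{-1}$, and define
the \emph{rescaled frame} $(F_A) = (F_t,F_a)$ and its dual by
\begin{equation}
  U := F_t := \tfrac{1}{\sqrt\lambda}\El_0 \;, \quad F_a := \El_a \;,
  \qquad F^t := \sqrt\lambda\,\El^0 \;, \quad F^a := \El^a \; .
\end{equation}
Orthonormality is then expressed by either of the equations
\begin{equation}
  \label{eq:GH}
  G = F^t\otimes F^t - \lambda F^a\otimes F^a \;, \qquad
  H = F_a\otimes F_a - \lambda\, U\otimes U \; .
\end{equation}
In particular, $G(U,U) = 1$ and $F^t = G(U,\cdot)$.  Following
\cite{SvB}, we express convergence of the boost velocity as convergence
of $U$.

The \emph{Weitzenb\"ock connection} of a frame is the flat metric
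connection for which the frame is parallel.  Its torsion
\begin{equation}
  \label{eq:torsion}
  T = \D\El^A\otimes\El_A = \D F^A\otimes F_A
\end{equation}
will be called the torsion of the frame.  A transformation of the frame
is \emph{constant} if it is independent of the point of $M$; it may
depend on $\lambda$.  Constant Lorentz transformations do not change the
tensor field $T$.

\section{Technical preliminaries}
\label{sec:prelim}

We first adapt the notion of order of convergence from \cite{SvB} to
fields.  We then prove two lemmas on the propagation of convergence in
spacelike directions.

\begin{notation}
  Let $k \in \mathbb N_0$ and $r \in \mathbb N_0\cup\{\infty\}$.  A
  family $f$ of tensor fields or maps \emph{converges of order $k$ in
    $C^r$}, written $f \tok f^{(0)}$, if in local coordinates
  \begin{equation}
    \label{eq:expansion}
    f = \sum_{j=0}^k \lambda^j f^{(j)} + \lambda^k R \; .
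  \end{equation}
  Here the $f^{(j)}$ are of class $C^r$ and independent of $\lambda$,
  and $R$ tends to zero locally uniformly together with its derivatives
  up to order $r$.  If no order is mentioned, order $0$ is meant.  It
  suffices that on each compact set the family be defined for all small
  $\lambda$.  The setting of \cite{SvB} is that of constant fields on a
  vector space.
\end{notation}

\begin{lemma}
  \label{lem:calculus}
  \begin{enumerate}[label=(\alph*)]
  \item Convergence of order $k$ in $C^r$ is preserved by applying a
    fixed smooth map defined near the values of the limit.
    Multiplication by $\lambda$ raises the order by one.  If $k \ge 1$
    and the limit vanishes, division by $\lambda$ gives convergence of
    order $k-1$.
  \item Convergence of order $k$ in $C^\infty$ is also preserved by
    differentiation, by composition, by local inversion of maps whose
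    limit is a local diffeomorphism, and by solving ordinary
    differential equations with parameters, on compact intervals on
    which the limiting solution exists.
  \end{enumerate}

  \begin{proof}
    Write \eqref{eq:expansion} as $f = P(\lambda,\cdot) + \lambda^k R$.

    (a) For smooth $\phi$, the difference $\phi(f) - \phi(P) = \lambda^k
    \int_0^1 \phi'(P + s\lambda^k R) R \,\D s$ is $o(\lambda^k)$ in
    $C^r$.  Further, $\phi(P)$ is a smooth function of $\lambda$ and the
    $f^{(j)}$, which we may Taylor expand in $\lambda$.  The other two
    claims follow from the definition.

    (b) The claim on differentiation is clear.  For $k = 0$, the others
    state the standard continuity of these operations with respect to
    local $C^\infty$ convergence.  For $k \ge 1$, replace each input
    $f$ by $P(\mu,\cdot) + \nu R$ and perform the operation with
    $(\mu,\nu)$ near $(0,0)$ as additional parameters.  By the case $k =
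    0$, the output $y_\lambda(x,\mu,\nu)$ converges in $C^\infty$,
    jointly in $(x,\mu,\nu)$, to the output $Q(\mu,x)$ belonging to the
    inputs $P(\mu,\cdot)$.  In particular $\partial_\nu y_\lambda \to 0$
    in $C^\infty$.  Since $y_\lambda(x,\mu,0) = Q(\mu,x)$, the actual
    output is $y_\lambda(\cdot,\lambda,\lambda^k) = Q(\lambda,\cdot) +
    o(\lambda^k)$ in $C^\infty$.  Now expand the smooth map $Q$ in
    $\lambda$.
  \end{proof}
\end{lemma}

For the rest of this section let $\tau$ be of class $C^1$.  We call a
point $p$ of a closed set $Z \subset M$ \emph{exposed} if there is a
smooth function $\psi$ near $p$ such that $\psi(p) = 0$, $\psi > 0$ at
all other points of $Z$ near $p$, and $\D\psi_p$ does not vanish on
$\ker\tau_p$.  The following is a version of Bony's theorem
\cite{Bony}, whose short proof we recall.

\begin{lemma}
  \label{lem:Bony}
  A closed set $Z \subset M$ without exposed points is a union of
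  simultaneity classes.

  \begin{proof}
    Let $x(s)$ be a spacelike curve with $x(s_0) \in Z$.  In a chart
    around $x(s_0)$, write $\dot x = y^a(s)\,\e_a(x)$ with a $C^1$ frame
    $(\e_a)$ of $\ker\tau$ and bounded $y^a$.  Let $\delta(s)$ be the
    squared Euclidean distance from $x(s)$ to $Z$, a Lipschitz function.
    For $s$ near $s_0$ it is attained at some $p \in Z$.  The function
    $\psi(z) = |z - x(s)|^2 - \delta(s) + |z-p|^2$ vanishes at $p$ and
    is positive on the rest of $Z$.  As $p$ is not exposed, $\langle
    x(s) - p, \e_a(p)\rangle = 0$ for all $a$.

    We have $\delta(s') \le |x(s') - p|^2$, with equality at $s' = s$.
    Wherever $\delta$ and $x$ are differentiable, it follows that
    \begin{equation}
      |\dot\delta(s)| = 2\,|\langle x(s) - p, \dot x(s)\rangle|
      = 2\,\bigl|y^a \langle x(s) - p, \e_a(x(s)) - \e_a(p)\rangle\bigr|
      \le C\delta(s) \; .
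    \end{equation}
    By Gr\"onwall's inequality, $\delta = 0$ near $s_0$.  So the set of
    parameters with $x(s) \in Z$ is open as well as closed.
  \end{proof}
\end{lemma}

The next lemma rests on the fact that a symmetrised gradient controls
the longitudinal component of a vector field along lines, which is
familiar from the theory of functions of bounded deformation
\cite{ACD}.

\begin{lemma}
  \label{lem:Korn}
  On an open set $\Omega \subset M$, let $X_1,\dots,X_n$ be families of
  vector fields converging in $C^1$ to a frame $(\e_a)$ of $\ker\tau$.
  Let $u = (u_1,\dots,u_n)$ be a family of $C^1$ maps $u_a \colon \Omega
  \to \R^d$ with
  \begin{equation}
    \label{eq:Korn}
    X_a(u_b) + X_b(u_a) = \Phi_{ab}(x,u) \; .
  \end{equation}
  Assume that the $\Phi_{ab}$ are continuous, converge locally uniformly
  on $\Omega\times\R^{nd}$, and are Lipschitz in $u$ with a constant
  independent of $x$ and $\lambda$.  If $Z \subset M$ is closed and $u$
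  converges in $C^0$ on $\Omega\setminus Z$, then $u$ converges
  uniformly near every exposed point $p \in \Omega$ of $Z$.

  \begin{proof}
    Let $\psi$ be as in the definition of an exposed point.  Since an
    open half-space contains a basis, there is a basis $y_1,\dots,y_n$
    of $\R^n$ with $y_j^a\e_a(\psi) < -2$ at $p$.  Choose a closed
    coordinate ball $K \subset \Omega$ around $p$ such that $\psi > 0$
    on $(Z\cap K)\setminus\{p\}$, and such that $y_j^a X_a(\psi) < -1$
    on $K$ for small $\lambda$.  For $\varepsilon > 0$ put
    \begin{equation}
      D := K\cap\{|\psi| \le \varepsilon\} \;, \qquad
      D' := D\cap\bigl(\partial K\cup\{\psi = -\varepsilon\}\bigr) \; .
    \end{equation}
    Then $D$ is a compact neighbourhood of $p$.  For small $\varepsilon$
    we have $\psi > \varepsilon$ on $Z\cap\partial K$, so the compact
    set $D'$ is disjoint from $Z$.  Hence $u$ converges uniformly, to a
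    continuous limit, on a neighbourhood of $D'$.

    An integral curve of $y_j^a X_a$ starting in $D$ stays in $D$ until
    it reaches $D'$, which happens within time $2\varepsilon$.  Along
    it, \eqref{eq:Korn} gives
    \begin{equation}
      \label{eq:longitudinal}
      \frac{\D}{\D s}\bigl(y_j^a u_a\bigr)
      = \tfrac12\, y_j^a y_j^b\, \Phi_{ab}(x,u)
      \qquad\text{(no sum over $j$)}.
    \end{equation}
    The $y_j$ form a basis, and $|\Phi| \le C(1+|u|)$ on $K$.
    Integration therefore yields
    \begin{equation}
      \sup_D|u| \le C\sup_{D'}|u|
      + C\varepsilon\Bigl(1 + \sup_D|u|\Bigr) .
    \end{equation}
    Here and below $C$ is independent of $\varepsilon$ and of small
    $\lambda$.  We fix $\varepsilon$ with $C\varepsilon < 1$.  Then $u$
    is bounded on $D$, uniformly for small $\lambda$.

    Now let $\Delta_\eta$ be the supremum of $|u^\lambda(x) -
    u^\mu(x')|$ over parameter values $\lambda,\mu < \eta$ and points
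    $x,x' \in D$ with $|x-x'| < \eta$.  By the bound just proved,
    $\Delta := \lim_{\eta\to0}\Delta_\eta$ is finite.  Follow the
    integral curves of $y_j^a X_a$ from $x$ at parameter $\lambda$ and
    from $x'$ at parameter $\mu$, until the first of them reaches $D'$.
    Both stay in $D$.  By Gr\"onwall's inequality their distance stays
    below some $\eta' \ge \eta$ that depends only on $\eta$ and tends to
    zero with it.  At the end points the values of $u$ thus differ by
    $o(1)$ as $\eta\to0$.  Along the curves, the right-hand sides of
    \eqref{eq:longitudinal} differ by at most a fixed multiple of
    $\Delta_{\eta'}$, plus $o(1)$.  Hence $\Delta_\eta \le
    C\varepsilon\Delta_{\eta'} + o(1)$.  This gives $\Delta \le
    C\varepsilon\Delta$, so $\Delta = 0$, and $u$ is uniformly Cauchy on
    $D$.
  \end{proof}
\end{lemma}

\section{Limits of orthonormal frames}
\label{sec:limits}

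\subsection{Optimal orders of convergence}

We begin with the metrics.  Part (a) of the following proposition is a
slight refinement of \cite[proposition~3.1]{SvB}, which in turn goes
back to \cite{Kuenzle76,Ehlers}.

\begin{proposition}
  \label{prop:metric}
  Let $m,k \in \mathbb N_0$ and $0 \le r \le \infty$.  Let $\gl$ be a
  family of Lorentzian metrics such that, in $C^r$,
  \begin{enumerate}[label=(\roman*)]
  \item $\lambda\gl \tok[m] -\tau\otimes\tau$ for a continuous, nowhere
    vanishing one-form $\tau$, and
  \item $\gl^{-1} \tok[k] h$.
  \end{enumerate}
  If $m = k = 0$, assume in addition that $h$ has rank $n$.  Then:
  \begin{enumerate}[label=(\alph*)]
  \item $(\tau,h)$ is a Galilei structure of class $C^r$.
  \item In $C^r$, $H$ converges of order $\max(k,m-1)$ and $G$ of order
    $\max(m,k-1)$.
  \item Every local Galilei frame $(\e_A)$ of class $C^r$ is the limit,
    of order $\min(m,k)$ in $C^r$, of rescaled orthonormal frames
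    $(X_A)$ of class $C^r$.
  \end{enumerate}
\end{proposition}

If the assumptions hold with $m = k$, we say that the metrics have a
\emph{Newtonian limit of order $k$ in $C^r$}.  A family $(X_A)$ as in
(c) will be called a \emph{reference frame}, and its dual will be
denoted by $(\theta^A)$.  Reference frames exist near every point, since
Gram--Schmidt orthonormalisation provides local Galilei frames of class
$C^r$.

\begin{proof}[Proof of proposition~\ref{prop:metric}]
  (a) The fields $h$ and $\tau\otimes\tau$, and hence $\tau$, are of
  class $C^r$.  The remaining claims are pointwise.  Taking the limit of
  $HG = -\lambda\id$ gives $h(\tau,\cdot) = 0$.  If $\tau(v) = 1$, then
  $v$ is timelike for small $\lambda$, so $H + \lambda\,v\otimes
  v/G(v,v)$ is positive semidefinite.  Hence so is its limit $h$.

  To find the rank, regard $G$ and $H = -\lambda G^{-1}$ as symmetric
  matrices in a fixed basis.  Exactly $n$ eigenvalues $\mu_i$ of $G$
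  tend to zero, and the corresponding eigenvalues of $H$ are
  $-\lambda/\mu_i$.  If $m \ge 1$, then $\mu_i = O(\lambda)$, so the
  latter stay away from zero.  If $k \ge 1$, every eigenvalue of $H$
  lies within $O(\lambda)$ of an eigenvalue of $h$.  Since
  $|\lambda/\mu_i|/\lambda \to \infty$, for $-\lambda/\mu_i$ this
  eigenvalue of $h$ is not zero.  In both cases $h$ has rank at least
  $n$, hence exactly $n$.

  (b) Fix a local Galilei frame of class $C^r$.  Completing the square
  defines, for small $\lambda$, functions $N$, $w_a$ and $q_{ab}$ with
  \begin{subequations}
  \begin{align}
    \label{eq:blockG}
    G &= N\,(\tau + w_a\e^a)\otimes(\tau + w_b\e^b)
        - \lambda\, q_{ab}\,\e^a\otimes\e^b \;, \\
    \label{eq:blockH}
    H &= (q^{-1})^{ab}\,(\e_a - w_a\e_t)\otimes(\e_b - w_b\e_t)
        - \lambda N^{-1}\,\e_t\otimes\e_t \; .
  \end{align}
  \end{subequations}
  By \eqref{eq:blockG}, we have $N \to 1$, $w \to 0$ and $\lambda q \to
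  0$, all of order $m$.  By \eqref{eq:blockH}, we have $q^{-1} \to \id$,
  $w \to 0$ and $\lambda N^{-1} \to 0$, all of order $k$.  If $m \ge 1$,
  then $q$ converges of order $m-1$ by lemma~\ref{lem:calculus}, and so
  does $H$ by \eqref{eq:blockH}.  If $k \ge 1$, then $N$ converges of
  order $k-1$, and so does $G$ by \eqref{eq:blockG}.

  (c) Take $X_t = N^{-1/2}\e_t$ and $X_a = (q^{-1/2})_{ab}(\e_b -
  w_b\e_t)$.
\end{proof}

By \eqref{eq:GH}, any limit of rescaled frames is a Galilei frame up to
the sign of its timelike vector.  So whenever the rescaled frames
converge, their duals do as well.  Our first theorem gives the precise
orders.

\begin{theorem}
  \label{thm:orders}
  Under the assumptions of proposition~\ref{prop:metric}, let $(\e_A)$
  be a Galilei frame of class $C^r$, and let $(\El_A)$ be orthonormal
  frames for $\gl$ such that $\frac{1}{\sqrt\lambda}\El_0$ converges of
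  order $l \in \mathbb N_0$ in $C^r$.  Put
  \begin{equation}
    k_* := \max(k, m-1) \;, \qquad
    m_* := \max\bigl(m, k-1, \min(k,l)\bigr) \; .
  \end{equation}
  Then there are $\On(n)$-valued $C^r$ functions $\Al$ and $C^r$
  functions $B^a$ such that, in $C^r$,
  \begin{subequations}
  \label{eq:orders}
  \begin{align}
    \sqrt\lambda\,\El^0 &\tok[\min(m_*,l+1)] \pm\tau \;, &
    (\Al^{-1})^a{}_b\,\El^b &\tok[\min(k_*,l)] \e^a + B^a\tau \;, \\
    \tfrac{1}{\sqrt\lambda}\El_0 &\tok[l] \pm(\e_t - B^a\e_a) \;, &
    \Al^a{}_b\,\El_a &\tok[\min(k_*,l+1)] \e_b \; .
  \end{align}
  \end{subequations}
  For every $n$ and every triple $(m,k,l)$, none of these four orders
  can be raised in general, however $\Al$ is chosen.
\end{theorem}

\begin{remark}
  Theorem~3.2 of \cite{SvB} is the pointwise statement for $m = 0$, with
  order $\min(k,l)$ for $\sqrt\lambda\,\El^0$.  Under those same
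  assumptions, \eqref{eq:orders} gains an order whenever $k \ge l+2$.
  For $m > 0$, \cite[remark~3.3]{SvB} adds the two bounds $\min(m,l)$
  and $\min(m,\min(k,l)+1)$ for $\sqrt\lambda\,\El^0$.  Both are at most
  $\min(m_*,l+1)$.  For the spatial frame and its dual, the replacement
  of $k$ by $k_*$ is new.  The rotation $\Al$ is the one constructed in
  \cite{SvB}, and the last step of the following proof is taken from the
  remark just cited.  The gain comes from
  proposition~\ref{prop:metric}(b).
\end{remark}

\begin{proof}[Proof of theorem~\ref{thm:orders}]
  From $G(U,U) = 1$ we get $\tau(\lim U) = \pm1$.  So $\lim U =
  \pm(\e_t - B^a\e_a)$ for some $C^r$ functions $B^a$.

  By proposition~\ref{prop:metric}(b), the tensor $P := F_a\otimes F_a =
  H + \lambda\,U\otimes U$ converges to $h$ of order $\min(k_*,l+1)$.
  Put $Y^c{}_a := \e^c(F_a)$.  The matrix $Q := YY^T$ has entries
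  $P(\e^c,\e^d)$, so it converges to $\id$ of the same order.  For small
  $\lambda$, the matrix $\Al := Y^T Q^{-1/2}$ is orthogonal, and
  \begin{equation}
    \Al^a{}_b F_a = (Q^{-1/2})_{bc}\,P(\e^c,\cdot)
    \tok[\min(k_*,l+1)] h(\e^b,\cdot) = \e_b \; .
  \end{equation}
  Matrix inversion now shows that the dual of the frame $(U,\Al^a{}_b
  F_a)$ converges of order $\min(k_*,l)$ to $(\pm\tau, \e^a + B^a\tau)$.

  The tensor $F^a\otimes F^a$ is invariant under rotations, so it too
  converges of order $\min(k_*,l)$.  By \eqref{eq:GH}, $G$ then
  converges of order $\min(k,l)$.  Together with
  proposition~\ref{prop:metric}(b), this gives order $m_*$ for $G$.
  Therefore $F^t\otimes F^t = G + \lambda F^a\otimes F^a$ converges of
  order $\min(m_*,k_*+1,l+1)$, which equals $\min(m_*,l+1)$ because $m_*
  \le k_*+1$.  The same order follows for
  \begin{equation}
    F^t = \pm\frac{(F^t\otimes F^t)(\e_t,\cdot)}
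                  {\sqrt{(F^t\otimes F^t)(\e_t,\e_t)}} \; .
  \end{equation}
  Optimality is shown in appendix~\ref{subsec:ex_orders}.
\end{proof}

\subsection{Convergence from a world tube}

We come to our main result.

\begin{theorem}
  \label{thm:tube}
  Let $0 \le r \le \infty$, and let the metrics $\gl$ have a Newtonian
  limit in $C^{r+1}$.  Let $\mathcal V \subset M$ be an open set that
  meets every simultaneity class.  Let $(\El_A)$ be orthonormal frames
  for $\gl$ such that
  \begin{enumerate}[label=(\roman*)]
  \item their torsion converges in $C^r$ on $M$, and
  \item $\frac{1}{\sqrt\lambda}\El_0$ converges in $C^r$ on
    $\mathcal V$.
  \end{enumerate}
  Then there are constant matrices $\Al \in \On(n)$ and a Galilei frame
  $(\e_A)$ of class $C^r$ such that, in $C^r$ on all of $M$,
  \begin{equation}
    \label{eq:tube}
    \tfrac{1}{\sqrt\lambda}\El_0 \to \pm\e_t \;, \quad
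    \Al^a{}_b\,\El_a \to \e_b \;, \quad
    \sqrt\lambda\,\El^0 \to \pm\tau \;, \quad
    (\Al^{-1})^a{}_b\,\El^b \to \e^a \; .
  \end{equation}
  If the $\El_a$ converge at a single point, one may take $\Al = \id$.
\end{theorem}

\begin{remark}
  \begin{enumerate}[label=(\alph*)]
  \item If $M = \R\times\Sigma$ with $\Sigma$ connected and $\tau$ a
    multiple of $\D t$, then $\mathcal V$ may be any neighbourhood of a
    line $\R\times\{x\}$.
  \item Since $\Al$ is constant, the convergent frame in \eqref{eq:tube}
    has the same Weitzenb\"ock connection as the given one.  For $r \ge
    1$, this connection therefore converges in $C^{r-1}$ to the flat
    Galilei connection defined by $(\e_A)$.
  \item For $r = \infty$, \eqref{eq:torsion} shows that (i) and (ii) are
    also necessary for \eqref{eq:tube}.
  \item Appendix~\ref{subsec:ex_hyp} shows that the assumptions cannot
    be weakened in the obvious ways.  The theorem fails if $\mathcal V$
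    misses a single instant of absolute time, if $\mathcal V$ is
    replaced by a worldline, if the torsion is merely bounded, or if for
    $r = 0$ the metrics converge only in $C^0$.
  \end{enumerate}
\end{remark}

For the proof we need to know which parts of a connection are controlled
by its torsion.  Let $\nabla$ be a family of connections, each
compatible with the respective $\gl$.  In a reference frame,
compatibility means that
\begin{equation}
  \label{eq:conn_forms}
  \nabla X_t = \varpi_a\otimes X_a \;, \qquad
  \nabla X_b = \omega_{ab}\otimes X_a + \lambda\varpi_b\otimes X_t \;,
  \qquad \omega_{ab} = -\omega_{ba} \; .
\end{equation}
We put
\begin{equation}
  W_{ab} := \omega_{ab}(X_t) = -W_{ba} \;, \qquad
  \alpha_a := \varpi_a(X_t) \; .
\end{equation}
At finite $\lambda$, these play the role of the Newton--Coriolis form.

\begin{lemma}
  \label{lem:structure}
  Let the reference frame converge of order $k$ in $C^{r+1}$, and the
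  torsion $T$ of $\nabla$ of order $k$ in $C^r$.  Then
  \begin{equation}
    \label{eq:split}
    \omega_{ab} = W_{ab}\,\theta^t + \kappa_{abc}\,\theta^c \;, \qquad
    \varpi_a = \alpha_a\,\theta^t + (W_{ac} + \sigma_{ac})\,\theta^c \;,
  \end{equation}
  where $\kappa$, $\sigma$, $\lambda W$ and $\lambda\alpha$ converge of
  order $k$ in $C^r$.

  \begin{proof}
    The two-forms $S^A := \theta^A(T) - \D\theta^A$ and their components
    $S^A_{BC} := S^A(X_B,X_C)$ converge of order $k$ in $C^r$.  Cartan's
    first structure equation reads
    \begin{equation}
      S^a = \omega_{ab}\wedge\theta^b + \varpi_a\wedge\theta^t \;, \qquad
      S^t = \lambda\,\varpi_a\wedge\theta^a \; .
    \end{equation}
    Define $\kappa$ and $\sigma$ by \eqref{eq:split}.  The first
    equation gives $\sigma_{ac} = S^a_{ct}$ and $S^a_{cd} = \kappa_{adc}
    - \kappa_{acd}$, whence $2\kappa_{abc} = S^a_{cb} + S^b_{ac} +
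    S^c_{ab}$.  The second gives $\lambda\alpha_a = S^t_{ta}$ and
    $2\lambda W_{cd} = \lambda(\sigma_{dc} - \sigma_{cd}) - S^t_{cd}$.
  \end{proof}
\end{lemma}

So the torsion only provides the bounds $W,\alpha = O(\lambda^{-1})$.
The first two steps of the following proof work with equations from
which these large terms drop out.

\begin{proof}[Proof of theorem~\ref{thm:tube}]
  Let $\nabla$ be the Weitzenb\"ock connection of $(\El_A)$.  All local
  computations take place in a small connected open set $\Omega$, whose
  closure is a compact subset of the domain of a chart and of a
  reference frame converging in $C^{r+1}$.  Write $U = U^t X_t + u_a
  X_a$, so that
  \begin{equation}
    \label{eq:Ut}
    U^t = \pm\sqrt{1 + \lambda|u|^2} \; .
  \end{equation}
  By \eqref{eq:conn_forms} and \eqref{eq:split}, the spatial components
  of $\nabla U = 0$ are
  \begin{subequations}
  \label{eq:du}
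  \begin{align}
    \label{eq:du_space}
    X_c(u_a) &= -\kappa_{abc}\,u_b - (W_{ac} + \sigma_{ac})\,U^t \;, \\
    \label{eq:du_time}
    X_t(u_a) &= -W_{ab}\,u_b - \alpha_a\,U^t \; .
  \end{align}
  \end{subequations}

  \emph{Step 1: $U$ converges in $C^r$ on $M$.}  Symmetrising
  \eqref{eq:du_space} eliminates $W$:
  \begin{equation}
    \label{eq:sym_du}
    X_c(u_a) + X_a(u_c) = -(\kappa_{abc} + \kappa_{cba})\,u_b
    - (\sigma_{ac} + \sigma_{ca})\,U^t \; .
  \end{equation}
  For finite $j \le r$, let $Z_j$ be the closed set of points having no
  neighbourhood on which $U$ converges in $C^j$.  We show by induction
  that $Z_j$ is empty.  It is disjoint from $\mathcal V$, so by
  lemma~\ref{lem:Bony} it suffices to show that it has no exposed point.

  Suppose that $p$ is an exposed point of $Z_0$, and choose $\Omega$
  around $p$.  For each $\lambda$, the sign in \eqref{eq:Ut} is constant
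  on $\Omega$.  Since $p$ is exposed, $\Omega$ contains a point outside
  $Z_0$.  There $U$ converges, so the sign is the same for all small
  $\lambda$.  The function $u \mapsto \sqrt{1+\lambda|u|^2}$ has
  Lipschitz constant $\sqrt\lambda$ and converges locally uniformly.  By
  lemma~\ref{lem:structure}, equation \eqref{eq:sym_du} therefore
  satisfies the assumptions of lemma~\ref{lem:Korn}.  So $u$, and with
  it $U$, converges uniformly near $p$.  This contradicts $p \in Z_0$.

  Now let $1 \le j \le r$ and $Z_{j-1} = \emptyset$.  Apply all
  coordinate derivatives $\partial^I$ of order $j$ to \eqref{eq:sym_du};
  this is possible because $u$ is of class $C^{r+1}$.  Move the
  commutators $[\partial^I,X_c]u_a$, which contain at most $j$
  derivatives of $u$, to the right.  The result is a system of the form
  \eqref{eq:Korn} for the unknowns $(\partial^I u_a)_{|I|=j}$.  Its
  right-hand side is affine in these unknowns.  The coefficients are
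  built from derivatives of $X_a$, $\kappa$ and $\sigma$ of order at
  most $j$ and from derivatives of $u$ of order less than $j$, so they
  converge in $C^0$.  By lemma~\ref{lem:Korn}, $Z_j$ has no exposed
  point.

  \emph{Step 2: convergence of the spatial frame in $C^0$.}  Put
  \begin{equation}
    Y^a{}_c := F^a(X_c) \;, \qquad
    \zeta^c := \theta^c - \frac{u_c}{U^t}\,\theta^t \; .
  \end{equation}
  The forms $\zeta^c$ converge in $C^0$ by step~1.  We collect the $F^a$
  and the $\zeta^a$ into columns $F$ and $\zeta$.  Then
  \begin{equation}
    \label{eq:F_Y}
    F = Y\zeta \;, \qquad \D F = Y\zeta(T) \; .
  \end{equation}
  The first equation holds because both sides agree on the $X_c$ and
  vanish on $U$, and the second follows from \eqref{eq:torsion}.  Since
  $F^t(X_c) = G(U,X_c) = -\lambda u_c$, evaluating \eqref{eq:GH} on
  $(X_c,X_d)$ gives
  \begin{equation}
    \label{eq:YY}
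    (Y^T Y)_{cd} = \delta_{cd} + \lambda u_c u_d \to \delta_{cd} \; .
  \end{equation}
  As $F^t = G(U,\cdot)$ converges, the rescaled frame converges, at a
  point or locally uniformly, if and only if $Y$ does.  Finally, since
  $F^a$ is parallel,
  \begin{equation}
    \label{eq:dY}
    X_d(Y^a{}_c) = F^a(\nabla_{X_d}X_c) = Y^a{}_b\,(C_d)_{bc} \;, \qquad
    (C_d)_{bc} := \kappa_{bcd}
      + \lambda(W_{cd} + \sigma_{cd})\,\zeta^b(X_t) \; .
  \end{equation}
  The matrices $C_d$ converge in $C^0$ by lemma~\ref{lem:structure}.

  We claim that every point $p$ has a neighbourhood on which
  $Y(p)^{-1}Y$ converges uniformly.  Take a worldline $\gamma$ with
  $\gamma(0) = p$.  For small $s \in \R$ and $y \in \R^n$ put
  \begin{equation}
    \label{eq:Psi}
    \Psi(s,y) := \exp(y^c X_c)\,\gamma(s) \;,
  \end{equation}
  where $\exp$ denotes the flow at time one.  These maps converge in
  $C^1$, and the differential of the limit at the origin is invertible.
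  So their local inverses exist on a fixed neighbourhood of $p$ and
  converge uniformly there.  Integrating \eqref{eq:dY} along $z \mapsto
  \Psi(s,zy)$ gives
  \begin{equation}
    \label{eq:Y_Pi}
    Y(\Psi(s,y)) = Y_0(s)\,\Pi(s,y) \;, \qquad Y_0 := Y\circ\gamma \;,
  \end{equation}
  where $\Pi$ converges uniformly and $\Pi = \id + O(|y|)$ uniformly in
  $s$ and $\lambda$.

  It remains to control $Y_0$.  Its derivative involves $W$, about which
  we know too little if $r = 0$, so we use Stokes' theorem instead.  Let
  $(b_c)$ be the standard basis of $\R^n$, and let $\rho > 0$ be small.
  For fixed $c$, consider the $C^1$ map $\phi(s,z) := \Psi(s,zb_c)$,
  which satisfies $\partial_z\phi = X_c$.  Stokes' theorem on
  $[0,s_1]\times[0,\rho]$ says that
  \begin{equation}
    \label{eq:Stokes}
    \biggl[\int_0^\rho F(\partial_z\phi)\,\D z\biggr]_{s=0}^{s_1}
    = \int_0^{s_1}\biggl(\bigl[F(\partial_s\phi)\bigr]_{z=0}^{\rho}
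      + \int_0^\rho \D F(\partial_s\phi,\partial_z\phi)\,\D z\biggr)\D s
    \; .
  \end{equation}
  Define matrices $I(s)$ and $J(s)$ by their columns
  \begin{equation}
    I_c := \int_0^\rho \Pi\, b_c\,\D z \;, \qquad
    J_c := \bigl[\Pi\,\zeta(\partial_s\phi)\bigr]_{z=0}^{\rho}
      + \int_0^\rho \Pi\,\zeta\bigl(T(\partial_s\phi,\partial_z\phi)\bigr)
        \,\D z \;,
  \end{equation}
  with $\Pi$ evaluated at $(s,zb_c)$.  Both converge uniformly in $s$.
  Since $I = \rho\,(\id + O(\rho))$, we can fix $\rho$ such that
  $I^{-1}$ exists and converges uniformly too.  By \eqref{eq:F_Y} and
  \eqref{eq:Y_Pi}, the equations \eqref{eq:Stokes} for $c = 1,\dots,n$
  combine into
  \begin{equation}
    (Y_0 I)(s_1) = Y(p)\,I(0) + \int_0^{s_1}(Y_0 I)\,I^{-1}J\,\D s \; .
  \end{equation}
  Thus $Y(p)^{-1}Y_0 I$ solves a linear integral equation whose
  coefficients and initial value converge.  By Gr\"onwall's inequality
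  it converges uniformly.  With \eqref{eq:Y_Pi}, this proves the claim.

  By \eqref{eq:YY}, the limit of $Y(p)^{-1}Y$ takes values in $\On(n)$.
  Hence, if $Y$ converges at one point of the neighbourhood just found,
  it converges at $p$, and then uniformly on the whole neighbourhood.
  So the set of points at which the rescaled frame converges is open and
  closed, and the convergence on it is locally uniform.

  Now fix $p_0 \in M$.  By theorem~\ref{thm:orders}, applied to the
  vector space $T_{p_0}M$, there are $\Al \in \On(n)$ such that
  $\Al^a{}_b F_a(p_0)$ converges.  If the $F_a(p_0)$ already converge,
  take $\Al = \id$.  We replace $F_b$ by $\Al^a{}_b F_a$ on all of $M$,
  which changes neither $U$ nor $\nabla$.  As $M$ is connected, the new
  frame converges in $C^0$ on $M$.

  \emph{Step 3: derivatives.}  Let $r \ge 1$.  By step~1 and $|U^t| \ge
  1$, equation \eqref{eq:du_space} shows that $W$ converges in
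  $C^{r-1}$.  Equation \eqref{eq:du_time} then shows the same for
  $\alpha$.  So the connection forms \eqref{eq:split} converge in
  $C^{r-1}$.  The equation $\nabla F_B = 0$ expresses the first
  derivatives of the components $\theta^A(F_B)$ bilinearly in terms of
  these components and the connection forms.  Starting from step~2,
  induction on the number of derivatives gives convergence of the frame
  in $C^r$.  Its limit is a Galilei frame up to the sign of $\e_t$, and
  the dual frame converges by matrix inversion.
\end{proof}

\subsection{Convergence from a single worldline}

For smooth convergence the tube can be shrunk to a line, provided that
the whole frame is given there.  Expansions in $\lambda$ then propagate
without loss of order.  We call a simultaneity class \emph{twisted} if
it contains a point at which $\tau\wedge\D\tau \ne 0$.

\begin{theorem}
  \label{thm:worldline}
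  Let the metrics $\gl$ have a Newtonian limit of order $k \in \mathbb
  N_0$ in $C^\infty$, and let $(\El_A)$ be orthonormal frames for them,
  with torsion $T$.  In the following, all convergence is of order $k$
  in $C^\infty$.
  \begin{enumerate}[label=(\alph*)]
  \item Fix one or more worldlines that together meet every simultaneity
    class that is not twisted.  The rescaled frames converge on $M$ if
    and only if $T$ converges on $M$ and the rescaled frames converge
    along each of these worldlines, as functions of the curve parameter.
  \item Suppose that all simultaneity classes are twisted.  Then $T$
    converges if and only if there are constant Lorentz transformations
    of the $(\El_A)$ after which the rescaled frames converge on $M$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  For $k = 2$, the conclusion includes the expansions
  \begin{equation}
    \El^0 = \pm c\,\tau + c^{-1}a + O(c^{-3}) \;, \qquad
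    \El^a = \e^a + O(c^{-2}) \;,
  \end{equation}
  with a smooth one-form $a$, and these may be differentiated term by
  term.  Expansions of this kind are the starting point of
  \cite{HHO,Schwartz23}.  By part (a), they follow from the expansions
  of the metric, its inverse and the torsion, once they hold along the
  worldline of a single observer who is present at all times.
\end{remark}

We deduce the theorem from a statement on connections that need not be
flat.  We say that a family of connections converges if its coefficients
$\Gamma^\rho_{\mu\nu}$ in local coordinates do, the first lower index
being the direction of differentiation.  It converges \emph{along a
  worldline} $\gamma$ if the functions $\dot\gamma^\mu\,
(\Gamma^\rho_{\mu\nu}\circ\gamma)$ do.

\begin{proposition}
  \label{prop:connection}
  Let all convergence be of order $k$ in $C^\infty$.  Suppose that the
  metrics $\gl$ have a Newtonian limit, and let $\nabla$ be a family of
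  compatible connections whose torsion $T^\rho{}_{\mu\nu}$ and curvature
  $R^\rho{}_{\sigma\mu\nu}$ converge.  Then the largest open set on
  which $\nabla$ converges
  \begin{enumerate}[label=(\alph*)]
  \item is a union of simultaneity classes,
  \item contains every worldline along which $\nabla$ converges, and
  \item contains every point at which $\tau\wedge\D\tau \ne 0$.
  \end{enumerate}
\end{proposition}

The proposition applies in particular to Levi-Civita connections.  Given
convergence of the metrics and of the Riemann tensor, convergence of the
connection thus has to be checked only along one worldline meeting all
simultaneity classes.

\begin{proof}[Proof of proposition~\ref{prop:connection}]
  We work in a convergent reference frame and use
  lemma~\ref{lem:calculus} throughout.  By lemma~\ref{lem:structure},
  $\nabla$ converges on an open set if and only if $W$ and $\alpha$ do.
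  The curvature forms
  \begin{equation}
    R^a{}_b = \D\omega_{ab} + \omega_{ac}\wedge\omega_{cb}
      + \lambda\,\varpi_a\wedge\varpi_b \;, \qquad
    R^a{}_t = \D\varpi_a + \omega_{ab}\wedge\varpi_b
  \end{equation}
  converge by assumption.  We write $\mathcal L(W)$ and $\mathcal
  L(W,\alpha)$ for expressions that are affine in the indicated
  quantities, contain no derivatives of them, and have convergent
  coefficients.  Inserting \eqref{eq:split} and evaluating on
  $(X_c,X_t)$ gives
  \begin{subequations}
  \begin{align}
    \label{eq:dW}
    X_c(W_{ab}) &= \mathcal L(W) \;, \\
    \label{eq:dalpha}
    X_c(\alpha_a) &= X_t(W_{ac}) + W_{ab}W_{bc} + \mathcal L(W,\alpha)
    \; .
  \end{align}
  \end{subequations}
  In \eqref{eq:dW}, the only term of $R^a{}_b(X_c,X_t)$ that is
  quadratic in the unknowns is
  \begin{equation}
    \lambda\,(\varpi_a\wedge\varpi_b)(X_c,X_t)
    = (W_{ac} + \sigma_{ac})\,\lambda\alpha_b
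      - \lambda\alpha_a\,(W_{bc} + \sigma_{bc}) \; .
  \end{equation}
  It is of the form $\mathcal L(W)$ because $\lambda\alpha$ is already
  known to converge.  Hence \eqref{eq:dW} is a closed affine system for
  $W$.  Wherever $W$ converges, \eqref{eq:dalpha} is in turn an affine
  system for $\alpha$ with convergent coefficients.

  (a) Let $Z$ be the complement of the set in question, and suppose that
  $p \in Z$ is exposed, by a function $\psi$.  Then $\e_c(\psi) \ne 0$
  at $p$ for some $c$.  So the integral curve of $\e_c$ through $p$
  contains a nearby point $q$ with $\psi(q) < 0$, and $q \notin Z$.
  Along the curves $z \mapsto \exp(zX_c)x$, with $x$ near $q$, equation
  \eqref{eq:dW} is an affine ordinary differential equation with
  convergent coefficients and initial values.  Hence
  $W\circ\exp(zX_c)$ converges near $q$.  Composing with $\exp(-zX_c)$,
  we see that $W$ converges near every point of the segment from $q$ to
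  $p$.  The same argument, applied to \eqref{eq:dalpha}, then gives
  convergence of $\alpha$ near $p$.  This contradicts $p \in Z$, and
  lemma~\ref{lem:Bony} proves (a).

  (b) If $\nabla$ converges along $\gamma$, then
  $\omega_{ab}(\dot\gamma)$ and $\varpi_a(\dot\gamma)$ converge.  Since
  $\theta^t(\dot\gamma) \to \tau(\dot\gamma) > 0$, \eqref{eq:split}
  shows that first $W\circ\gamma$ and then $\alpha\circ\gamma$ converge.
  Define $\Psi$ by \eqref{eq:Psi} around any point of $\gamma$.  Now
  $\Psi$ and its local inverse converge of order $k$ in $C^\infty$.
  Solving \eqref{eq:dW} along $z \mapsto \Psi(s,zy)$, with $(s,y)$ as
  parameters, shows that $W\circ\Psi$ converges.  Hence $W$ converges
  near the chosen point.  We then solve \eqref{eq:dalpha} in the same
  way.

  (c) Put $\nu_{cd} := \D\theta^t(X_c,X_d)$ and $\bar W := \lambda W$.
  Both converge.  Evaluating the curvature forms on $(X_c,X_d)$ gives
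  \begin{subequations}
  \begin{align}
    \label{eq:twistW}
    \nu_{cd}W_{ab} + \bar W_{ac}W_{bd} - \bar W_{ad}W_{bc}
      &= K_{abcd} \;, \\
    \label{eq:twistalpha}
    \nu_{cd}\,\alpha_a + X_c(W_{ad}) - X_d(W_{ac}) &= \mathcal L(W) \;,
  \end{align}
  \end{subequations}
  where $K_{abcd}$ converges.  (The cross terms $\lambda W\sigma = \bar
  W\sigma$ are included in $K$.)  Multiply \eqref{eq:dalpha} by
  $\lambda^2$.  As $\lambda W$ and $\lambda\alpha$ converge with their
  derivatives, we obtain $\bar W_{ab}\bar W_{bc} = O(\lambda)$.  The
  trace of the left-hand side is $-\sum_{a,b}\bar W_{ab}^2$, so the
  limit of $\bar W$ is zero.

  If $\tau\wedge\D\tau \ne 0$ at $p$, we can fix $c$ and $d$ such that
  $\lim\nu_{cd} = \D\tau(\e_c,\e_d)$ has no zeros near $p$.  Regard the
  left-hand side of \eqref{eq:twistW} as a linear map, with coefficients
  $\nu_{cd}$ and $\bar W$, applied to the $n\times n$ matrix $W$.  This
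  map converges to a non-zero multiple of the identity.  So its inverse
  converges, and hence $W$ converges near $p$.  Then $\alpha$ converges
  by \eqref{eq:twistalpha}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:worldline}]
  If the rescaled frames converge, possibly after constant Lorentz
  transformations, then so do their duals, and $T$ converges by
  \eqref{eq:torsion}.  Convergence on $M$ also implies convergence along
  any worldline.  This proves that the stated conditions are necessary.

  Conversely, suppose that $T$ converges.  The Weitzenb\"ock connections
  $\nabla$ are flat, so proposition~\ref{prop:connection} applies to
  them.  Along a worldline on which the rescaled frames converge,
  $\nabla$ converges as well, since
  \begin{equation}
    \dot\gamma^\mu\,\Gamma^\rho_{\mu\nu}
    = (F_A)^\rho\,\frac{\D}{\D s}(F^A)_\nu \; .
  \end{equation}
  In both cases (a) and (b), the proposition therefore shows that
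  $\nabla$ converges near some point of every simultaneity class, and
  hence on all of $M$.

  In case (a), the rescaled frame converges at some point $p_0$.  In
  case (b) we arrange this by the constant Lorentz transformation that
  makes it equal to a reference frame at $p_0$.  In a convex chart
  containing a point $p$ of convergence, $F_A(x)$ is obtained from
  $F_A(p)$ by parallel transport along the segment from $p$ to $x$.
  This is a linear ordinary differential equation with parameter $x$
  and convergent data.  By lemma~\ref{lem:calculus}, the frame converges
  on the whole chart.  Since $M$ is connected, it converges on $M$.
\end{proof}

\appendix

\section{Sharpness of the results}
\label{sec:examples}

\subsection{The orders of convergence}
\label{subsec:ex_orders}

Fix $(m,k,l)$.  The function $f_j := \lambda^{j+1/2}$ converges of order
\emph{exactly} $j$, meaning of order $j$ but not of order $j+1$.  We
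give constant rescaled dual frames on $\R^2$ and define the metrics by
\eqref{eq:GH}.  For $n > 1$, add $F^a = \D x^a$ for $a \ge 2$.  In each
example $G$, $H$ and $U$ converge at least of orders $m$, $k$ and $l$,
respectively.  The tensors $F_a\otimes F_a$ and $F^a\otimes F^a$ are
invariant under rotations.  Their orders therefore bound those of the
spatial frame and its dual, for every choice of $\Al$.

\begin{enumerate}
\item Let $F^t = \D t$ and $F^1 = (1 + f_{k_*})\,\D x$.  Then $G$ has
  order $k_*+1$, $H$ has order $k_*$, and $U = \partial_t$.  Both
  $F_a\otimes F_a$ and $F^a\otimes F^a$ have order exactly $k_*$.

\item Let $u = 1 + f_l$ and $\xi = \sqrt{1 + \lambda u^2}$, and put $F^t
  = \xi\,\D t - \lambda u\,\D x$ and $F^1 = \xi\,\D x - u\,\D t$.  The
  metric is the Minkowski metric, so $G$ and $H$ converge of all orders.
  We have $U = \xi\partial_t + u\partial_x$ and $F_1 = \lambda
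  u\partial_t + \xi\partial_x$.  So $U$ and $F^a\otimes F^a$ have order
  exactly $l$, while $F^t$ and $F_a\otimes F_a$ have order exactly
  $l+1$.

\item Let $j = \max(m,k)$, $F^t = \D t + f_j\,\D x$ and $F^1 = \D x$.
  Then $G$ and $H$ have order $j$, $U = \partial_t$, and $F^t$ has order
  exactly $j$.

\item Let $j = \max(m,k-1,l)$, $F^t = (1 + f_j)\,\D t$ and $F^1 = \D x$.
  Then $G$ and $U$ have order $j$, $H$ has order $j+1$, and $F^t$ has
  order exactly $j$.
\end{enumerate}
The first two examples show that the orders $l$, $\min(k_*,l)$ and
$\min(k_*,l+1)$ in \eqref{eq:orders} are optimal.  The smaller of the
two values of $j$ in the last two examples is $m_*$.  Together with the
second example, this shows that $\min(m_*,l+1)$ is optimal, and
completes the proof of theorem~\ref{thm:orders}.

\subsection{The assumptions of the rigidity theorems}
\label{subsec:ex_hyp}

We will use a diagonal argument twice.  Suppose that a family depending
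on $\lambda$ and $\varepsilon$ tends to zero in $C^\infty$ as
$\lambda\to0$, for each fixed $\varepsilon > 0$.  Since the $C^\infty$
topology is metrisable, it still does so if $\varepsilon =
\varepsilon(\lambda)$ tends to zero sufficiently slowly.

\paragraph{No instant of time may be left out.}
Let $(X_A)$ be any family of rescaled frames on $M$ converging in
$C^\infty$ to a Galilei frame, and suppose that $\tau$ is a multiple of
$\D t$ for a smooth function $t$.  Let $t_0$ be a value of $t$, and let
$b$ be a smooth function of compact support with $b(0) = 1$.  Put $\beta
:= \varepsilon^{-1}b\bigl((t - t_0)/\varepsilon\bigr)$ and
\begin{subequations}
\begin{align}
  F_t &:= \cosh(\sqrt\lambda\beta)\,X_t
          + \tfrac{1}{\sqrt\lambda}\sinh(\sqrt\lambda\beta)\,X_1 \;, \\
  F_1 &:= \sqrt\lambda\sinh(\sqrt\lambda\beta)\,X_t
          + \cosh(\sqrt\lambda\beta)\,X_1 \;,
\end{align}
\end{subequations}
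with $F_a := X_a$ for $a \ge 2$.  The only non-zero form in
\eqref{eq:conn_forms} for the Weitzenb\"ock connection of $(F_A)$ is
$\varpi_1 = -\D\beta$.  So the torsions of $(F_A)$ and $(X_A)$ differ by
\begin{equation}
  -\beta'(t)\,\bigl(\lambda\,\D t\wedge\theta^1\otimes X_t
    + \D t\wedge\theta^t\otimes X_1\bigr) \; .
\end{equation}
The bracket tends to zero in $C^\infty$, because $\D t\wedge\tau = 0$.
If $\varepsilon\to0$ slowly enough, the torsion of $(F_A)$ therefore
converges in $C^\infty$ on $M$.  The frame converges in $C^\infty$ on
$\{t \ne t_0\}$, but $\theta^1(F_t) \ge 1/\varepsilon$ diverges on $\{t
= t_0\}$.  So neither the open set in theorem~\ref{thm:tube} nor the
worldlines in theorem~\ref{thm:worldline}(a) may miss a level set of
$t$.  A constant Lorentz transformation cannot help, since it would have
to converge in order to preserve convergence on $\{t \ne t_0\}$.  Thus
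the twisting assumption in theorem~\ref{thm:worldline}(b) cannot be
dropped either.

\medskip
In the remaining examples, $M = \R\times\R^n$ with $n \ge 2$, and $J$ is
the generator of rotations in the $x^1x^2$-plane.

\paragraph{The boost velocity along one worldline is not enough.}
Put $R := \exp(tJ/\varepsilon)$, $u := -Jx/\varepsilon$ and $\xi :=
\sqrt{1 + \lambda|u|^2}$.  The forms
\begin{equation}
  F^t = \xi\,\D t - \lambda u_b\,\D x^b \;, \qquad
  F^a = R_{ab}\Bigl(\D x^b + \frac{\lambda u_b u_c}{1 + \xi}\,\D x^c
    - u_b\,\D t\Bigr)
\end{equation}
are a rescaled dual frame for the Minkowski metric.  For fixed
$\varepsilon$ they converge in $C^\infty$ to the closed forms $\D t$ and
$\D(Rx)^a$.  So $T \to 0$ in $C^\infty$ if $\varepsilon\to0$ slowly
enough.  Along the worldline $x = 0$ we have $U = \partial_t$, but the
spatial frame rotates there with angular velocity $1/\varepsilon$.  No
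constant rotation makes it converge locally uniformly.

\paragraph{Bounded torsion is not enough.}
Let $F^t = \D t$ and $F^a = R_{ab}\,\D x^b$ with $R =
\exp\bigl(t\sin(1/\lambda)J\bigr)$.  The metric is the Minkowski metric,
$U = \partial_t$, and the torsion is bounded together with all its
derivatives.  The rotation relating the frames at $t = 0$ and $t = 1$
does not converge, so \eqref{eq:tube} fails for every constant $\Al$.

\paragraph{Convergence of the metrics in $C^0$ is not enough.}
We use slowly winding spirals, as in John's work on rotation and strain
\cite{John}.  Since $\int_0^1 \D\rho/\rho$ diverges, there are smooth
functions $\chi$ on $[0,\infty)$ with $\chi = 1/\lambda$ near $0$, $\chi
= 0$ on $[1,\infty)$, and $|\rho\chi'(\rho)| \le \lambda$.  Put $\phi(x)
:= \exp\bigl(\chi(|x|)J\bigr)x$, $F^t = \D t$ and $F^a = \D\phi^a$.  The
differential of $\phi$ is within $\lambda$ of a rotation everywhere, so
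the metrics have a Newtonian limit in $C^0$.  Moreover $T = 0$ and $U =
\partial_t$.  But the frame at $x = 0$ is rotated by the angle
$1/\lambda$ relative to the frame at $|x| \ge 1$, so \eqref{eq:tube}
again fails for every constant $\Al$.

\end{document}
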